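\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\rd}{\,\mathrm{d}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Erd\H{o}s-Tur\'an inequalities via an explicit transport plan]{Generalized Erd\H{o}s-Tur\'an inequalities\\ via an explicit transport plan}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shu and Wang bounded the Wasserstein-infinity distance from a probability measure on $\bT^d$ to the uniform distribution by the $L^p$-norm of its Riesz potential, and showed that their bounds are sharp. We give a short proof of their theorem. It rests on a one-line formula for a transport plan, so that no duality theorem, matching theorem, isoperimetric inequality or flow is needed. The only other ingredient is a pointwise estimate for a Fourier series, proved by summation by parts. The argument treats all dimensions and all $1\le p\le\infty$ at once, and it also shows that the logarithm in the one-dimensional critical case cannot be removed.
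\end{abstract}
\maketitle

\noindent\textbf{Keywords.} Erd\H{o}s-Tur\'an inequality, Wasserstein distance, Riesz potential, transport plan, discrepancy

\section{Introduction}

\subsection{Main Theorem}
A classical theorem of Erd\H{o}s and Tur\'an \cite{ET} says that the roots of a polynomial are nearly equidistributed in angle unless the polynomial is large somewhere on the unit circle. When the roots lie on the circle and $\rho$ is the distribution of their angles in $\bT=\R/\Z$, it reads
\begin{equation}\label{ET}
\sup_{I}\big(\rho(I)-|I|\big)\lesssim \|(W_{\log}*\rho)_-\|_{L^\infty}^{1/2},\qquad W_{\log}(x)=-\log|2\sin\pi x|,
\end{equation}
where $I$ runs over arcs. Graham \cite{Graham} identified the left side as twice the Wasserstein-infinity distance from $\rho$ to the uniform distribution $1$. This distance makes sense in every dimension. For $\rho_1,\rho_2$ in the set $\cM$ of probability measures on $\bT^d$, it is
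\[
d_\infty(\rho_1,\rho_2)=\inf_{\pi}\ \sup_{(x,y)\in\supp\pi}\dist(x,y),
\]
where $\pi$ runs over transport plans, that is, measures on $\bT^d\times\bT^d$ with marginals $\rho_1$ and $\rho_2$.

Shu and Wang \cite{SW} extended \eqref{ET} to $\bT^d$ and to the periodized Riesz potentials $W_s$, $s<d$, given by
\[
\hat W_s(k)=|k|^{s-d}\quad(0\ne k\in\Z^d),\qquad \hat W_s(0)=0.
\]
We prove their theorem in the following slightly stronger form.

\begin{theorem}\label{thm_main}
Let $s<d$ and $1\le p\le\infty$, and put $\beta=d+d/p-s$. The following hold for all $\rho\in\cM$, with implied constants depending only on $d,p,s$.
\begin{enumerate}
\item[\textnormal{(i)}] If $\beta>1$, then
\begin{equation}\label{main1}
d_\infty(\rho,1)\lesssim\|W_s*\rho\|_{L^p}^{1/\beta}.
\end{equation}
\item[\textnormal{(ii)}] If $\beta=1$, then
\begin{equation}\label{main2}
d_\infty(\rho,1)\,(1+|\log d_\infty(\rho,1)|)^{-1+1/p}\lesssim\|W_s*\rho\|_{L^p}.
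\end{equation}
\item[\textnormal{(iii)}] If $\beta<1$, then
\begin{equation}\label{main3}
d_\infty(\rho,1)\lesssim\|W_s*\rho\|_{L^p}.
\end{equation}
\end{enumerate}
Moreover:
\begin{enumerate}
\item[\textnormal{(iv)}] Items \textnormal{(i)} and \textnormal{(iii)} are sharp up to the constants, and so is \textnormal{(ii)} when $d=1$ and $p<\infty$. That is, in each case the reverse inequality holds along a family $\rho_\epsilon\in\cM$ with $0<d_\infty(\rho_\epsilon,1)\to0$.
\end{enumerate}
\end{theorem}

\begin{remark}
The main theorem of \cite{SW} has three parts, and Theorem \ref{thm_main} contains each of them. The first is \eqref{main1} for $1\le p\le d$, a range in which $\beta>1$ always holds. The second concerns $d=1$ and $1<p<\infty$, where its cases $s<1/p$, $s=1/p$ and $1/p<s<1$ are our (i), (ii) and (iii). The third is the sharpness of these bounds for $0<s<d$, except when $d=1$ and $s=1/p$.
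\end{remark}

\begin{remark}
The remaining cases come at little extra cost. For $p>d\ge2$, Section 3 of \cite{SW} records the exponent $1/(d+1-s)$ and leaves its sharpness open; Theorem \ref{thm_main} improves it. Item (iv) covers the excluded case $d=1$, $s=1/p$. It also covers $s\le0$, for which we claim no priority, since the energy estimates of Shu and Wang are already quoted as sharp in that range in \cite{Shu}. We do not claim that the logarithm in \eqref{main2} is needed when $d\ge2$.
\end{remark}

Let us compare with the earlier arguments. The proof in \cite{SW} adapts the test function method of Soundararajan \cite{Sound}. It derives a dual formula for $d_\infty$ from a weighted Hall theorem, and then controls the resulting set by a regularization, a covering argument and an isoperimetric inequality on $\bT^d$. The case $d=1$ needs a second argument using the Hilbert transform, and sharpness uses the precise singularity of $W_s$.

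The work closest to ours is that of Sodin and Tsirelson \cite[Theorem 1.4 and Corollary 1.5]{ST}. They bound the transport distance from a measure $\nu$ on $\R^d$ to Lebesgue measure by the size of a vector field with divergence $\nu-1$. By mollifying, they deduce the Euclidean analogue of \eqref{main1} for $s=d-2$ and $p=\infty$. We take this strategy from them. Their vector field bound is proved through Strassen's duality theorem \cite{Strassen} and a geometric lemma of Laczkovich \cite{Lacz}, and they point out that it does not exhibit a transport plan. Another route from vector fields to transport is dynamic, through Moser's flow \cite{Moser} or the Hamilton-Jacobi equation. For $d_\infty$ this requires a lower bound on the densities involved; see the smoothing inequality of Borda and Cuenin \cite[Theorem 3]{BC}, which assumes a lower bound on the mass of small balls.

Our contribution is to replace this step by the formula \eqref{plan} below, which we have not found in the literature. None of the results just mentioned is used in the proof. The one fact about $d_\infty$ that we take for granted is the triangle inequality, which follows from the gluing lemma \cite[Chapter 7]{Villani}.

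\subsection{Application on Stability of Energy Minimizers}
The stability estimates of \cite{SW} follow from the case $p=2$, by the argument given there. Suppose that $\hat W(0)=0$ and $\hat W(k)\ge c|k|^{s-d}$ for $k\ne0$. By Plancherel's identity,
\[
\mathcal{E}_W[\rho]:=\frac12\sum_{k}\hat W(k)|\hat\rho(k)|^2\ge\frac c2\,\|W_{(d+s)/2}*\rho\|_{L^2}^2 .
\]
Thus Theorem \ref{thm_main} applies with $\beta=d-s/2$. For instance, if $d\ge2$ or $s<0$, it gives $d_\infty(\rho,1)\lesssim\mathcal{E}_W[\rho]^{1/(2d-s)}$.

\subsection{Method}
The proof has two steps. Throughout, $\psi_r$ is a mollifier at scale $r$ and $A=\|\nabla\psi_1\|_{L^1}$.

\subsubsection{Wasserstein distance}
In Section \ref{sec_plan} we prove the following periodic version of the bound of Sodin and Tsirelson.

\begin{theorem}\label{thm_plan}
Let $\rho\in\cM$ and $r>0$. Suppose that $\psi_r*\rho=1+\dv E$ for a smooth real vector field $E$ on $\bT^d$ with $A\|E\|_{L^\infty}\le r$. Then $d_\infty(\rho,1)\le3r$.
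\end{theorem}

The idea is to start from the uniform distribution and let a particle at $y$ make one random jump of length at most $r$. If the law of the jump does not depend on $y$, the distribution stays uniform. Tilting the law by $E(y)\cdot\nabla\psi_r$ changes the outcome by exactly $\psi_r*\dv E$, and the hypothesis on $E$ keeps the tilted law nonnegative. A discrete relative of this mechanism is the positivity of the Lax-Friedrichs scheme under the CFL condition.

\subsubsection{Fourier Analysis}
In Section \ref{sec_upper} we take $E=\nabla\Delta^{-1}(\psi_r*\rho-1)$. This is the convolution of $W_s*\rho$ with a kernel of size at most $C(r+|x|)^{s+1-2d}$. H\"older's inequality then gives (i)--(iii), and the three cases are the three possible behaviors of the integral of a power of $r+|x|$. The same kernel estimate supplies the examples for (iv) in Section \ref{sec_opt}.

\subsection{Notations}
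We identify $\bT^d$ with $[-1/2,1/2)^d$, so that $|x|$ is the distance from $x$ to $0$. Fourier coefficients and Fourier transforms are taken with the character $e^{-2\pi ik\cdot x}$. We regard $W_s*\rho$ as the distribution with coefficients $\hat W_s(k)\hat\rho(k)$, and its $L^p$-norm is $+\infty$ if it is not in $L^p$. The exponent $q$ is defined by $1/p+1/q=1$.

Fix a smooth even probability density $\phi$ on $\R^d$ supported in $B(0;1/2)$, and let
\[
\psi=\phi*\phi,\qquad \psi_r(z)=r^{-d}\psi(z/r),\qquad A=\|\nabla\psi\|_{L^1(\R^d)}.
\]
Then $\psi_r$ is a smooth probability density supported in $B(0;r)$, and $\|\nabla\psi_r\|_{L^1}=A/r$. Also $\hat\psi=\hat\phi^2$ is an even nonnegative Schwartz function with $\hat\psi(0)=1$. For $\mu\in\cM$ and any $r>0$, the convolution $\psi_r*\mu=\int_{\R^d}\psi_r(z)\mu(\cdot-z)\rd z$ is a smooth probability density on $\bT^d$ with coefficients $\hat\psi(rk)\hat\mu(k)$.

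\section{An explicit transport plan}\label{sec_plan}

\begin{proof}[Proof of Theorem \ref{thm_plan}]
For $y\in\bT^d$ and $z\in\R^d$, define
\begin{equation}\label{plan}
P(y,z)=\frac rA\,|\nabla\psi_r(z)|+E(y)\cdot\nabla\psi_r(z).
\end{equation}
Then $P\ge0$, because $|E|\le r/A$, and $P$ vanishes for $|z|\ge r$. The first term has integral $1$ in $z$. Hence, integrating by parts,
\[
\int_{\R^d}P(y,z)\rd z=1,\qquad
\int_{\R^d}P(x-z,z)\rd z=1+(\psi_r*\dv E)(x)=(\psi_r*\psi_r*\rho)(x).
\]
So the image of $P(y,z)\rd y\rd z$ under the map $(y,z)\mapsto(y,y+z)$ is a transport plan from $1$ to $\psi_r*\psi_r*\rho$, and it moves no mass farther than $r$.

For any $\mu\in\cM$, the image of $\psi_r(z)\rd\mu(y)\rd z$ under the same map shows that $d_\infty(\mu,\psi_r*\mu)\le r$. Therefore
\[
d_\infty(\rho,1)\le d_\infty(\rho,\psi_r*\rho)+d_\infty(\psi_r*\rho,\psi_r*\psi_r*\rho)+d_\infty(\psi_r*\psi_r*\rho,1)\le3r.\qedhere
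\]
\end{proof}

\section{Proof of Theorem \ref{thm_main}, the upper bounds}\label{sec_upper}

We need one lemma. It is a periodic form of the standard estimate for the kernel of a symbol (cf.\ \cite[Chapter VI, \S4]{Stein}), and we prove it at the end of this section.

\begin{lemma}\label{lem_K}
Let $h$ be a smooth scalar or vector valued function on $\R^d\setminus\{0\}$, positively homogeneous of degree $b>-d$. For $r>0$, put
\[
K_r[h](x)=\sum_{0\ne k\in\Z^d}h(k)\,\hat\psi(rk)\,e^{2\pi ik\cdot x},\qquad x\in\bT^d.
\]
Then $|K_r[h](x)|\lesssim(r+|x|)^{-d-b}$, with a constant independent of $r$ and $x$.
\end{lemma}

Integration in polar coordinates shows that, for $\alpha>0$, $1\le q\le\infty$ and $0<r\le\sqrt d$,
\begin{equation}\label{Lq}
\big\|(r+|x|)^{-\alpha}\big\|_{L^q(\bT^d)}\lesssim
\begin{cases}
r^{d/q-\alpha},&\alpha>d/q,\\
(1+|\log r|)^{1/q},&\alpha=d/q,\\
1,&\alpha<d/q.
\end{cases}
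\end{equation}

\begin{proof}[Proof of Theorem \ref{thm_main}, \textnormal{(i)--(iii)}]
We may assume that $W_s*\rho\in L^p$ and that $r:=d_\infty(\rho,1)/4$ is positive. Let
\[
h(\xi)=\frac{\xi\,|\xi|^{d-s-2}}{2\pi i},\qquad E=K_r[h]*(W_s*\rho).
\]
Then $\hat E(0)=0$ and
\[
\hat E(k)=\frac{k}{2\pi i|k|^2}\,\hat\psi(rk)\hat\rho(k),\qquad k\ne0.
\]
Thus $E$ is smooth and real, and $\psi_r*\rho=1+\dv E$. Since $d_\infty(\rho,1)>3r$, Theorem \ref{thm_plan} forces $r<A\|E\|_{L^\infty}$.

The degree of $h$ is $d-s-1>-d$, so H\"older's inequality and Lemma \ref{lem_K} give
\[
r\lesssim\|E\|_{L^\infty}\lesssim\big\|(r+|x|)^{-\alpha}\big\|_{L^q}\,\|W_s*\rho\|_{L^p},\qquad\alpha=2d-s-1.
\]
Now $\alpha-d/q=\beta-1$. By \eqref{Lq}, the first factor on the right is at most a constant times $r^{1-\beta}$, $(1+|\log r|)^{1-1/p}$ or $1$, according as $\beta>1$, $\beta=1$ or $\beta<1$. As $d_\infty(\rho,1)=4r$, these give \eqref{main1}, \eqref{main2} and \eqref{main3}.
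\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_K}]
Fix an integer $N>d+b$. Since $\hat\psi$ is a Schwartz function,
\[
|K_r[h](x)|\lesssim\sum_{k\ne0}|k|^b(1+r|k|)^{-N}\lesssim\int_{\R^d}|\xi|^b(1+r|\xi|)^{-N}\rd\xi\lesssim r^{-d-b}.
\]
It remains to show that $|K_r[h](x)|\lesssim R^{d+b}$ for $x\ne0$, where $R=1/|x|\ge2/\sqrt d$. Fix a smooth function $\theta$ on $\R^d$ equal to $0$ for $|\xi|\le1$ and to $1$ for $|\xi|\ge2$, and put
\[
g(\xi)=\theta(\xi/R)\,\hat\psi(r\xi)\,h(\xi),\qquad G=\sum_{k\in\Z^d}g(k)e^{2\pi ik\cdot x}.
\]
Then $|K_r[h](x)-G|\lesssim\sum_{0<|k|\le2R}|k|^b\lesssim R^{d+b}$, so it suffices to bound $G$.

Choose $j$ with $|x_j|\ge|x|/\sqrt d$, so that $|1-e^{2\pi ix_j}|\gtrsim1/R$. The derivatives of order $m$ of $\theta(\xi/R)$ and of $\hat\psi(r\xi)$ are $O(|\xi|^{-m})$, uniformly in $R$ and $r$, and those of $h$ are $O(|\xi|^{b-m})$. Since $g$ vanishes for $|\xi|\le R$, the Leibniz rule gives
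\[
|\partial_j^Ng(\xi)|\lesssim(R+|\xi|)^{b-N},\qquad\xi\in\R^d.
\]
Write $\delta_jg(\xi)=g(\xi)-g(\xi-e_j)$. Then $\delta_j^Ng(k)$ is an average of $\partial_j^Ng$ over points within distance $N$ of $k$. As $R\gtrsim1$, it follows that $|\delta_j^Ng(k)|\lesssim(R+|k|)^{b-N}$. Summing by parts $N$ times, we obtain
\[
R^{-N}|G|\lesssim\big|(1-e^{2\pi ix_j})^NG\big|=\Big|\sum_{k}\delta_j^Ng(k)\,e^{2\pi ik\cdot x}\Big|\lesssim\sum_k(R+|k|)^{b-N}\lesssim R^{d+b-N}.\qedhere
\]
\end{proof}

\section{Optimality of the scalings}\label{sec_opt}

All three examples are tested against a single ball.

\begin{lemma}\label{lem_ball}
If $\rho\in\cM$ and $B\subseteq\bT^d$ is an open ball of radius $0<t\le1/2$, then
\[
d_\infty(\rho,1)\ge\frac td\Big(1-\frac{\rho(B)}{|B|}\Big).
\]
\end{lemma}

\begin{proof}
We may assume that $d_\infty(\rho,1)<t$. Take a plan from $1$ to $\rho$ with maximal displacement $D<t$. It sends the concentric ball of radius $t-D$ into $B$, so $\rho(B)/|B|\ge(1-D/t)^d\ge1-dD/t$. Now take the infimum over such plans.
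\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}, \textnormal{(iv)}]
Let $\epsilon>0$ be small. In each case we construct $\rho_\epsilon\in\cM$ that satisfies the reverse inequality, with $d_\infty(\rho_\epsilon,1)>0$ and $\|W_s*\rho_\epsilon\|_{L^p}\to0$. The upper bounds then give $d_\infty(\rho_\epsilon,1)\to0$.

\smallskip
\textbf{Case 1}: $\beta>1$. As in \cite{SW}, we perturb $1$ by a derivative of a bump function. We choose the order of the derivative so that the potential is the bump itself, up to constants. Let
\[
K=K_\epsilon\big[|\xi|^{d-s}\big],\qquad\rho_\epsilon=1-c_0\,\epsilon^{2d-s}K.
\]
The function $K$ is real and has mean zero. Lemma \ref{lem_K}, applied to $|\xi|^{d-s}$ and to $\xi|\xi|^{d-s}$, gives $|K|\lesssim\epsilon^{s-2d}$ and $|\nabla K|\lesssim\epsilon^{s-2d-1}$. In particular $\rho_\epsilon\in\cM$ for a small fixed $c_0>0$.

Since $\hat\psi\ge0$ everywhere and $\hat\psi\ge1/2$ near $0$,
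\[
K(0)=\sum_{k\ne0}|k|^{d-s}\hat\psi(\epsilon k)\gtrsim\epsilon^{s-2d}.
\]
By the gradient bound, $1-\rho_\epsilon\gtrsim1$ on $B(0;c\epsilon)$ for a small fixed $c>0$, and Lemma \ref{lem_ball} gives $d_\infty(\rho_\epsilon,1)\gtrsim\epsilon$. On the other hand, comparing Fourier coefficients, $W_s*\rho_\epsilon=-c_0\epsilon^{2d-s}(\psi_\epsilon-1)$. Hence
\[
\|W_s*\rho_\epsilon\|_{L^p}\lesssim\epsilon^{2d-s}\,\epsilon^{d/p-d}=\epsilon^\beta\lesssim d_\infty(\rho_\epsilon,1)^\beta.
\]

\textbf{Case 2}: $\beta<1$. Let $\rho_\epsilon=1-\epsilon\cos2\pi x_1$. Then $W_s*\rho_\epsilon=-\epsilon\cos2\pi x_1$ has $L^p$-norm at most $\epsilon$. Lemma \ref{lem_ball} with $B=B(0;1/6)$ gives $d_\infty(\rho_\epsilon,1)\ge\epsilon/(12d)$.

\smallskip
Cases 1 and 2 prove the sharpness statement of \cite{SW}. The last case is the one excluded there.

\smallskip
\textbf{Case 3}: $d=1$ and $s=1/p\in(0,1)$. Put $L=\log(1/\epsilon)$ and
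\[
K=K_\epsilon[-i\sgn\xi]=2\sum_{k\ge1}\hat\psi(\epsilon k)\sin2\pi kx,\qquad\rho_\epsilon=1-c_0\,\epsilon K.
\]
Lemma \ref{lem_K} gives $|K|\lesssim1/\epsilon$, so $\rho_\epsilon\in\cM$ for a small fixed $c_0>0$. Since
\[
\int_0^{1/2}K\rd x=\frac2\pi\sum_{k\ge1\text{ odd}}\frac{\hat\psi(\epsilon k)}{k}\gtrsim L,
\]
Lemma \ref{lem_ball} with $B=(0,1/2)$ gives $d_\infty(\rho_\epsilon,1)\gtrsim\epsilon L$. In particular $\epsilon\le d_\infty(\rho_\epsilon,1)\le1/2$ for small $\epsilon$, so $1+|\log d_\infty(\rho_\epsilon,1)|\lesssim L$.

Next, $W_s*\rho_\epsilon=-c_0\epsilon K_\epsilon\big[-i\sgn(\xi)|\xi|^{s-1}\big]$, and the degree here is $s-1>-1$. Lemma \ref{lem_K} gives $|(W_s*\rho_\epsilon)(x)|\lesssim\epsilon(\epsilon+|x|)^{-1/p}$. By \eqref{Lq} with $p$ in place of $q$,
\[
\|W_s*\rho_\epsilon\|_{L^p}\lesssim\epsilon L^{1/p}\lesssim d_\infty(\rho_\epsilon,1)\,(1+|\log d_\infty(\rho_\epsilon,1)|)^{-1+1/p}.\qedhere
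\]
\end{proof}

\end{document}
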